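\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,amscd,framed}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcoth}{arcoth}

\begin{document}

\begin{frontmatter}

\title{The sharp rate of approximation of Herglotz functions by Schr\"odinger Weyl-Titchmarsh $m$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hur, Schr\"odinger $m$ functions are dense in the Herglotz functions. We determine the price of this approximation. Let $1\le p\le\infty$ and $\eps=M^{-p/(2p-1)}$. Up to an error $o(\eps)$ on compact subsets of the upper half plane, the $m$ functions of the potentials with $\|V\|_p\le M$ are exactly the Herglotz functions with a point mass of at least $c_p\eps$ at infinity. This gives the exact asymptotics of the worst approximation error for every boundary condition. The constant $c_p$ is computed for $p=1,2,\infty$. The approximating potentials are smooth and live on an interval of length comparable to $\eps(\log M)^{4p/(2p-1)}$, and this order cannot be lowered.
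\end{abstract}

\end{frontmatter}

\section{Introduction}\label{secintro}

We ask how well an arbitrary Herglotz function can be approximated by the Weyl-Titchmarsh $m$ function of $-d^2/dx^2+V(x)$ when the size of $V$ is limited. Without a limit the answer is known. Hur \cite{Hur} proved that the $m$ functions of smooth potentials, with any fixed boundary condition at $0$, are dense in the Herglotz functions with respect to locally uniform convergence. He later showed that discrete Schr\"odinger operators behave differently \cite{Hur2}.

The proof in \cite{Hur} rests on the correspondence between Herglotz functions and canonical systems \cite{deB,Win} and on a compactness argument. It gives no rate of convergence and no information on the size or the support of the potentials, and we know of no later result that does. Some price has to be paid, because Schr\"odinger $m$ functions have prescribed asymptotics for large $z$ \cite{Eve}.

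Here we find this price, including the constant, in every $L^p$ norm. To first order there is only one obstruction. A potential with $\|V\|_p\le M$ forces so much spectral mass at high energies that, seen from a compact subset of the upper half plane, its $m$ function contains a term $c_pM^{-p/(2p-1)}z$. Everything else can be prescribed.

Canonical systems play no role in the proof. We first replace the given function by a rational function with $O(\log M)$ poles. We then realize this function, up to a small error, by a multi-soliton potential placed on a high constant barrier. This already gives the right power of $M$, up to logarithms. Finally, we insert a thin boundary layer in front of the solitons. The layer damps their error, and its own contribution is the linear term above. The box summarizes the construction.

\begin{framed}
\begin{center}
\small
$\begin{CD}
\textbf{Herglotz function} @<\textrm{sharp rate}<< \textbf{Layer followed by solitons}\\
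@V\textrm{quadrature}VV @AA\textrm{extremal problem}A\\
\textbf{Rational function} @>\textrm{matrix ODE}>> \textbf{Solitons on a barrier}
\end{CD}$
\end{center}
\end{framed}

Two ingredients have a history. Multi-soliton potentials obey bounds that do not depend on the number of solitons, and they can be parametrized by a measure that is read off from the $m$ function. This is due to Lundina \cite{Lun} and Marchenko \cite{Mar}; see Hur, McBride and Remling \cite{HMR} for a direct treatment. Lemma \ref{Lsol} is a finite-dimensional form of these facts. Also, our evaluation of $c_2$ is the zero energy case of a double commutation identity of Schimmer \cite{Sch}. We prove what we need of both.

Section \ref{secpre} collects the basic facts about $m$ functions and Herglotz functions, and Section \ref{secmain} states the results. The soliton potentials are built in Section \ref{secsol} and the boundary layer in Section \ref{seclayer}. The main theorem is proved in Section \ref{secpf}, and the remaining theorems in Section \ref{secpf2}. The explicit values of $c_p$, which the other proofs do not use, are derived in Appendix A.

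\section{Preliminaries}\label{secpre}

\subsection{Schr\"odinger operators and their $m$ functions}

All potentials are real. Consider
\begin{equation}\label{Se}
-y''+V(x)y=zy,\qquad x\in(0,\infty),\quad z\in\C^+ .
\end{equation}
If $V\in L^p(0,\infty)$ with $1\le p\le\infty$, then (\ref{Se}) is in the limit point case at $\infty$. Let $\psi$ be the square integrable solution with $\psi(0)=1$. The Dirichlet $m$ function is $m_V(z)=\psi'(0)$, and
\begin{equation}\label{Imm}
\im m_V(z)=\im z\int_0^\infty|\psi|^2 .
\end{equation}
The $m$ function for the boundary condition $y(0)\cos\alpha-y'(0)\sin\alpha=0$ is
\begin{equation}\label{malpha}
m_{V,\alpha}=\frac{m_V\cos\alpha+\sin\alpha}{-m_V\sin\alpha+\cos\alpha}.
\end{equation}

For $V\in L^1(0,\ell)$, the \textit{Weyl disc} $D_\ell(V,z)$ consists of the quotients $y'(0)/y(0)$, where $y\not\equiv0$ solves (\ref{Se}) on $[0,\ell]$ and $\im\big(y'(\ell)\overline{y(\ell)}\big)\ge0$. It is a closed disc in $\C^+$ of radius
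\begin{equation}\label{radius}
\Big(2\im z\int_0^\ell|v|^2\Big)^{-1},
\end{equation}
where $v$ is the solution with $v(0)=0$, $v'(0)=1$. The discs shrink as $\ell$ grows. The disc $D_\ell(V,z)$ contains the value at $z$ of the Dirichlet $m$ function of every Schr\"odinger operator whose potential equals $V$ on $(0,\ell)$. See \cite{CodLev} for these facts. If $V_n\to V$ weakly in $L^1(0,\ell)$, then by the Gronwall inequality and the Arzel\`a-Ascoli theorem the transfer matrices over $[0,\ell]$ converge locally uniformly in $z$. Hence so do the Weyl discs.

For $1\le p\le\infty$ put
\[
\beta=\frac{p}{2p-1}\in[\tfrac12,1],\qquad\text{so that}\quad \frac1\beta=2-\frac1p .
\]
If $V(x)=\eps^{-2}W(x/\eps)$, then
\begin{equation}\label{scale}
\|V\|_p=\eps^{-1/\beta}\|W\|_p,\qquad m_V(z)=\eps^{-1}m_W(\eps^2z).
\end{equation}

\begin{Lemma}\label{Lloc}
Let $y''=qy$ on an interval $I$ of length one, where $q$ is complex and $\int_I|q|\le Q$. Then $\sup_I(|y|^2+|y'|^2)\le C_Q\int_I|y|^2$.
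\end{Lemma}
\begin{proof}
The derivative $y'$ differs from its mean by at most $Q\|y\|_\infty$, so $\|y'\|_\infty\le(Q+2)\|y\|_\infty$. Hence $|y|\ge\frac12\|y\|_\infty$ on a subinterval of length $1/(2Q+4)$.
\end{proof}

\subsection{Herglotz functions}

Let $\Hb$ consist of the holomorphic maps $\C^+\to\C^+$ and the constants in $\R_\infty=\R\cup\{\infty\}$. The elements $F\ne\infty$ of $\Hb$ are exactly the functions
\begin{equation}\label{Herglotz}
F(z)=A+\int_{\R_\infty}P_t(z)\,d\rho(t),\qquad P_t(z)=\frac{1+tz}{t-z},\quad P_\infty(z)=z,
\end{equation}
with $A\in\R$ and a finite positive measure $\rho$. Note that $F(i)=A+i\rho(\R_\infty)$.

Write $\br a=(1+|a|^2)^{1/2}$, and let $\chi(a,b)=|a-b|/(\br a\br b)$ be the chordal distance, with $\chi(a,\infty)=1/\br a$. Then $\chi(a,b)\le|a-b|$, and
\begin{equation}\label{chord}
\chi(a,b)\le\frac{2|a-b|}{\br b^2}\qquad\text{if }|a-b|\le\tfrac12\br b .
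\end{equation}
Throughout, $K\subset\C^+$ is a nonempty compact set and
\[
d_K(F,G)=\max_{z\in K}\chi(F(z),G(z)).
\]
If $K$ is infinite, then $d_K$ is a metric for the usual topology of the compact space $\Hb$. The rotation in (\ref{malpha}) is a bijection of $\Hb$ that preserves $d_K$ and fixes the constant function $i$.

Applying (\ref{Herglotz}) to $F$ and to $-1/F$, we find $C=C(K)$ such that, for $F\neq\infty$ and $z\in K$,
\begin{equation}\label{Harnack}
C^{-1}|F(i)|\le|F(z)|\le C|F(i)|,\qquad |F'(z)|\le C|F(i)| .
\end{equation}
The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{Main result}\label{secmain}

For a potential $W$, let $u_W$ be the solution of
\[
u''=Wu,\qquad u(0)=1,\quad u'(0)=0 .
\]
For $1\le p\le\infty$ define
\begin{equation}\label{cp}
c_p=\inf\Big\{\int_0^\infty u_W^2:\ \|W\|_p\le1\Big\}.
\end{equation}
We will see that $0<c_p<\infty$. For large $M$ put
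\[
\eps=M^{-\beta},\qquad \ell_M=\eps\,(\log M)^{4\beta}.
\]

\begin{Theorem}\label{Tmain}
Let $1\le p\le\infty$ and $\delta>0$. There are $M_0$ and $C_0$, depending only on $p$, $K$ and $\delta$, such that the following hold for $M\ge M_0$.

(a) For every $F\in\Hb$ there is $V\in C_c^\infty(0,C_0\ell_M)$ with $\|V\|_p\le M$ and
\begin{equation}\label{maineq}
d_K\big(m_V,\ F+c_p\eps z\big)\le\delta\eps .
\end{equation}
The estimate remains true if the operator is changed in any way to the right of $C_0\ell_M$.

(b) For every $V$ with $\|V\|_p\le M$ there is $F\in\Hb$ such that (\ref{maineq}) holds.
\end{Theorem}

Thus the Hausdorff distance between $\{m_V:\|V\|_p\le M\}$ and $\Hb+c_p\eps z$ is $o(\eps)$. Letting $M\to\infty$ in (a) and using (\ref{malpha}) gives the density theorem of \cite{Hur}. In fact it gives density for the perturbations $V_0+U$, $U\in C_c^\infty(0,\ell)$, of any one potential $V_0$ on any one interval $(0,\ell)$. To see this, approximate $V-V_0$ in $L^1(0,\ell)$ by such a $U$.

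To state the resulting rates, put
\begin{gather*}
E_{p,\alpha}(F,M)=\inf\big\{d_K(F,m_{V,\alpha}):\ \|V\|_p\le M\big\},\\
\gamma(K)=\inf\big\{\max_{z\in K}|z+G(z)|:\ G\in\Hb,\ G\ne\infty\big\}.
\end{gather*}
For $0<p<1$ the first infimum is taken over $V\in C_c^\infty(0,\infty)$. Clearly $\gamma(K)\ge\max_K\im z>0$. Equality holds if $K$ is a point or a disc, as a real constant $G$ shows.

\begin{Theorem}\label{Trate}
(a) For $1\le p\le\infty$ and every $\alpha$,
\[
\lim_{M\to\infty}M^{p/(2p-1)}\sup_{F\in\Hb}E_{p,\alpha}(F,M)=c_p\,\gamma(K).
\]

(b) Let $1\le p\le\infty$ and let $K$ be infinite. If $F\in\Hb$ is a real rational function that is finite at $\infty$, possibly a real constant, then $E_{p,0}(F,M)$ is comparable to $M^{-\beta}$ as $M\to\infty$. For every other $F\in\Hb$ we have $E_{p,0}(F,M)=o(M^{-\beta})$.

(c) For $0<p<1$ we have $E_{p,\alpha}(F,M)=0$ for all $F$, $\alpha$ and $M>0$.
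\end{Theorem}

\begin{Proposition}\label{Pconst}
Let $\tau,s\in(0,1)$ be defined by $3\tau^4+4\tau^3=1$ and $\artanh s+\arctan s-2s=\pi$. Then
\begin{gather*}
c_1=\tau^2(\tau+2)^2\approx2.059,\qquad c_2=(4/3)^{1/3}\approx1.1006,\\
c_\infty=\frac\pi4+\frac{s-\arctan s}2\approx0.8926 .
\end{gather*}
\end{Proposition}

For example, at the single point $z=i$, potentials with $|V|\le M$ approximate every Herglotz function with an error of at most $(c_\infty+o(1))M^{-1/2}$, and no smaller constant will do.

By Theorem \ref{Tmain}(a), the asymptotics in Theorem \ref{Trate}(a) are already attained by smooth potentials supported in $(0,\ell)$ as soon as $\ell/\ell_M\to\infty$. Below this threshold even a power rate is lost.

\begin{Theorem}\label{Tsupp}
Let $1\le p\le\infty$ and let $K$ have an interior point. Suppose that $\ell=\ell(M)=o(\ell_M)$. Then
\[
d_K(m_{V,\alpha},i)\ge M^{-o(1)}\qquad(M\to\infty),
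\]
uniformly over $\alpha$ and over all $V$ supported in $[0,\ell]$ with $\|V\|_p\le M$.
\end{Theorem}

Remark. For $p\ne1,2,\infty$ we have no closed form for $c_p$ and describe it only by (\ref{cp}). We also make no claim about norms that involve derivatives of $V$.

\section{Multi-soliton potentials}\label{secsol}

The next lemma produces a potential directly from a rational function, with a bound that does not depend on the degree.

\begin{Lemma}\label{Lsol}
Let $B_0$ be a real symmetric matrix, let $b_0$ be a real vector of the same size, and put $R^2=\|B_0^2+b_0b_0^t\|$. The system
\[
B'=-bb^t,\qquad b'=Bb,\qquad B(0)=B_0,\quad b(0)=b_0
\]
has a global smooth solution, with $B$ symmetric, $\|B(x)\|\le R$ and $|b(x)|\le R$. For $k\in\C\setminus\R$ the function
\[
\psi(x)=e^{-kx}\,\frac{\det(k-B(x))}{\det(k-B_0)}
\]
satisfies
\begin{equation}\label{soleq}
\frac{\psi'}{\psi}=-k+b^t(k-B)^{-1}b,\qquad \psi''=(k^2-2|b|^2)\psi .
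\end{equation}
\end{Lemma}
\begin{proof}
The matrix $B$ stays symmetric, and $(B^2)'=-bb^tB-Bbb^t=-(bb^t)'$. So $B^2+bb^t$ is constant, which gives the bounds and global existence.

Put $G=(k-B)^{-1}$ and $g=b^tGb$. Then $(\log\det(k-B))'=\operatorname{Tr}(Gbb^t)=g$, which is the first formula. Since $G'=-Gbb^tG$ and $BG=kG-I$,
\[
g'=2b^tBGb-g^2=2kg-2|b|^2-g^2 .
\]
Hence $\psi''/\psi=g'+(g-k)^2=k^2-2|b|^2$.
\end{proof}

\begin{Proposition}\label{Psol}
There is $C=C(K)$ with the following property. Let $\kappa\ge C$, $F\in\Hb$ and $S=\br{F(i)}\in[1,\infty]$. Then there is a potential $V$ on $[0,\ell]$, where $\ell=C\kappa^{-1}\log^2\kappa$, such that $|V|\le7\kappa^2$ and, for all $z\in K$ and $m\in D_\ell(V,z)$,
\begin{align}
|m-F(z)|&\le C\big(\kappa^{-1}+S^2\kappa^{-4/3}\big)\qquad\text{if }S\le\kappa^{5/4},\label{eucl}\\
\chi(m,F(z))&\le C\big(\kappa^{-1}S^{-2}+\kappa^{-5/4}\big).\label{sph}
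\end{align}
\end{Proposition}
\begin{proof}
Assume first that $S\le\kappa^{5/4}$. In (\ref{Herglotz}) we have $|A|\le S$ and $\rho(\R_\infty)\le S$. Fix a compact neighborhood $K'\subset\C^+$ of $K$. All implied constants depend only on $K'$, and $\kappa$ is large.

\textit{Step 1: a rational approximation.} Let $\Lambda=\kappa^{2/3}$. For $|t|\ge\Lambda$ and $z\in K'$,
\[
P_t(z)=z+\frac{1+z^2}{t}+O(\Lambda^{-2}).
\]
Replace each unit of mass at a point $t$ with $|t|>\Lambda$, including $t=\infty$, by the masses $\frac12(1\pm\Lambda/t)$ at $\pm\Lambda$. This preserves the total mass and the integral of $1/t$ over $|t|\ge\Lambda$. So it changes $F$ by $O(S\Lambda^{-2})$ on $K'$, and the new measure lives on $[-\Lambda,\Lambda]$.

Next, with $\omega(z)=(z-i)/(z+i)$,
\[
P_t(z)=i+2i\sum_{j\ge1}\omega(z)^j\,\overline{\omega(t)}^{\,j},
\]
and $|\omega|\le r<1$ on $K'$. Choose $n=O(\log\kappa)$ with $r^n\le\kappa^{-2}$. By Carath\'eodory's theorem on convex hulls in $\R^{2n}$, there is a positive measure with $N\le2n+1$ atoms $t_j\in[-\Lambda,\Lambda]$ that has the same mass and the same integrals of $\omega,\dots,\omega^n$. Passing to it changes $F$ by $O(S\kappa^{-2})$. Since $P_t(z)=(1+t^2)/(t-z)-t$, we arrive at
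\[
F(z)=a+\sum_{j=1}^N\frac{w_j}{t_j-z}+O(S\kappa^{-4/3}),\qquad z\in K',
\]
where $w_j\ge0$, $\sum w_j\le2S\Lambda^2\le\kappa^3$, and $a$ is real with $|a|\le2S\Lambda$.

\textit{Step 2: the constant term.} We imitate the constant $a+\kappa$ by one distant pole. Put
\[
t_0=\pm\frac{\kappa^3}{\kappa+|a+\kappa|},\qquad w_0=(a+\kappa)t_0,
\]
with the sign chosen so that $w_0\ge0$. Then $w_0\le\kappa^3$. Since $\kappa+|a+\kappa|\le2\kappa+2S\Lambda\le\kappa^2$, we also have $\kappa\le|t_0|\le\kappa^2$. On $K'$,
\[
\frac{w_0}{t_0-z}-(a+\kappa)=\frac{(a+\kappa)z}{t_0-z}=O\Big(\frac{(\kappa+S\Lambda)^2}{\kappa^3}\Big)=O(\kappa^{-1}+S^2\kappa^{-5/3}).
\]
Therefore
\begin{equation}\label{Phi}
\Phi(z):=\sum_{j=0}^N\frac{w_j}{t_j-z}=\kappa+F(z)+O(\kappa^{-1}+S^2\kappa^{-4/3}),\qquad z\in K'.
\end{equation}

\textit{Step 3: the potential.} Apply Lemma \ref{Lsol} with
\[
B_0=\operatorname{diag}\Big(\kappa-\frac{t_j}{2\kappa}\Big)_{j=0}^N,\qquad b_0=\Big(\sqrt{\frac{w_j}{2\kappa}}\,\Big)_{j=0}^N .
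\]
Here $\|B_0\|\le\frac32\kappa$ and $|b_0|\le\kappa$, so $R\le2\kappa$. The potential
\[
V=\kappa^2-2|b|^2
\]
thus satisfies $|V|\le7\kappa^2$. For $z\in K$ let $k=\sqrt{\kappa^2-z}$ with $\re k>0$, and put $\zeta=2\kappa(\kappa-k)$. Then $\zeta=z+O(\kappa^{-2})$ lies in $K'$, and $\im k\le-c/\kappa$. By (\ref{soleq}), $\psi$ solves (\ref{Se}), and $\im(\psi'/\psi)>0$ everywhere. Hence $\psi'(0)\in D_\ell(V,z)$ for every $\ell$. The diagonal entries of $k-B_0$ are $(t_j-\zeta)/(2\kappa)$, so (\ref{Phi}) and (\ref{Harnack}) give
\begin{equation}\label{psi0}
\psi'(0)=-\kappa+\frac{\zeta}{2\kappa}+\Phi(\zeta)=F(z)+O(\kappa^{-1}+S^2\kappa^{-4/3}).
\end{equation}

\textit{Step 4: the Weyl disc is small.} Every eigenvalue of $k-B(x)$ has modulus between $c/\kappa$ and $4\kappa$, and $\re k\ge\kappa/2$. It follows that
\[
|\psi(x)|+|\psi'(x)|\le C\kappa^3(C\kappa^2)^{N+1}e^{-\kappa x/2}.
\]
Since $N=O(\log\kappa)$, this is at most $\kappa^{-3}$ at $x=\ell=C_1\kappa^{-1}\log^2\kappa$, provided that $C_1=C_1(K)$ is large enough. The solution $v$ in (\ref{radius}) satisfies $\psi v'-\psi'v=1$, so $\max(|v(\ell)|,|v'(\ell)|)\ge\kappa^3$. Lemma \ref{Lloc}, rescaled to $[\ell-\kappa^{-1},\ell]$, yields
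\[
\kappa^4\le|v(\ell)|^2+\kappa^{-2}|v'(\ell)|^2\le C\kappa\int_0^\ell|v|^2 .
\]
So $D_\ell(V,z)$ has radius $O(\kappa^{-3})$, and (\ref{eucl}) follows from (\ref{psi0}).

The right-hand side of (\ref{eucl}) is $O(S\kappa^{-1/12})$, while $\br{F(z)}$ is comparable to $S$ by (\ref{Harnack}). So (\ref{chord}) applies and gives (\ref{sph}). Finally, if $S>\kappa^{5/4}$, use the potential constructed for a real constant $F_*$ with $\br{F_*}=\kappa^{5/4}$. On $K$, both $F$ and $F_*$ are within chordal distance $C\kappa^{-5/4}$ of $\infty$. Hence (\ref{sph}) holds in this case too.
\end{proof}

\section{The boundary layer}\label{seclayer}

We begin with the extremal problem (\ref{cp}) and its truncations
\[
c_p(X)=\inf\Big\{\int_0^Xu_W^2:\ \|W\|_p\le1\Big\}.
\]
Replacing $W(x)$ by $\lambda^2W(\lambda x)$ multiplies $\|W\|_p$ by $\lambda^{1/\beta}$ and $\int_0^\infty u_W^2$ by $\lambda^{-1}$. Therefore
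\begin{equation}\label{cphom}
c_p=\inf_{W\ne0}\ \|W\|_p^\beta\int_0^\infty u_W^2 .
\end{equation}

\begin{Lemma}\label{Lext}
We have $0<c_p<\infty$, and $c_p(X)\to c_p$ as $X\to\infty$. For every $\delta>0$ there is $W$ with $\|W\|_p<1$ and $\int_0^\infty u_W^2<c_p+\delta$ such that $u_W(x)=a_*/(x-x_*)$ for all large $x$, with constants $a_*\ne0$ and $x_*$.
\end{Lemma}
\begin{proof}
If $\|W\|_p\le1$, then $\int_I|W|\le1$ on unit intervals, so $c_p\ge c_p(1)>0$ by Lemma \ref{Lloc}. The function $u=\br x^{-1}$ has $u''/u\in L^1\cap L^\infty$, so $c_p<\infty$ by (\ref{cphom}). The numbers $c_p(X)$ increase to a limit $c^*\le c_p$.

Let $0<\eta<1$, let $n$ be a large integer, and put $\nu=n^{-1/4}$. Choose $W$ with $\|W\|_p\le1$ such that $u=u_W$ satisfies $\int_0^nu^2\le c^*+\eta$. By Lemma \ref{Lloc} there is $x_0\in[0,n]$ with $u(x_0)^2+u'(x_0)^2\le C/n$. We redefine $W$ to the right of $x_0$.

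First put $W=-\nu^2$. The vector $(\nu u,u')$ then rotates with angular speed $\nu$, and its length is at most $Cn^{-1/2}$. So $u'(x_1)=-\nu u(x_1)\ne0$ for some $x_1\in[x_0,x_0+\pi/\nu]$. For $x>x_1$ put $W=2(x-x_*)^{-2}$, where $x_*=x_1-1/\nu$. There $u$ is a multiple of $1/(x-x_*)$. For the new potential,
\[
\|W\|_{L^p(x_0,\infty)}\le C\nu^{1/\beta},\qquad \int_{x_0}^\infty u^2\le\frac{C}{n\nu^3}=C\nu .
\]
If $n$ is large, then $\|W\|_p<1+\eta$ and $\int_0^\infty u^2\le c^*+2\eta$. Rescaling with $\lambda=(1+\eta)^{-\beta}$ gives a potential of the required form with norm less than $1$ and $\int_0^\infty u^2\le(1+\eta)^\beta(c^*+2\eta)$. Since $\eta$ is arbitrary, $c^*=c_p$, and the last assertion follows as well.
\end{proof}

The convergence $c_p(X)\to c_p$ is the source of the lower bounds.

\begin{Lemma}\label{Llow}
For every $\delta>0$ there is $\eta>0$ such that $|m_W(i\eta)|\ge(c_p-\delta)\eta$ whenever $\|W\|_p\le1$.
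\end{Lemma}
\begin{proof}
Fix $X$ with $c_p(X)>c_p-\delta/2$. We may assume that $|m_W(i\eta)|\le c_p\eta$. Then the square integrable solution at $z=i\eta$ has $\psi(0)=1$ and $\psi'(0)=O(\eta)$. Since $\int_0^X|W|\le X+1$, the Gronwall inequality shows that $u_W=O(1)$ and $\psi=u_W+O(\eta)$ on $[0,X]$, with constants independent of $W$. By (\ref{Imm}),
\[
\frac{|m_W(i\eta)|}\eta\ge\int_0^X|\psi|^2\ge c_p(X)-O(\eta).
\]
Now take $\eta$ small.
\end{proof}

For the upper bound, we turn a near minimizer into a layer.

\begin{Proposition}\label{Player}
Fix $W$ and $a_*$ as in Lemma \ref{Lext}. For small $\eps$ put $L=\log^2(1/\eps)$ and $\sigma=a_*/L$. There are a real number $\theta=O(L^3)$ and a potential $V_0$ on $[0,\ell_0]$, with
\[
\ell_0\le2\eps L,\qquad \|V_0\|_p\le\eps^{-1/\beta}\big(\|W\|_p+o(1)\big),
\]
that have the following property. Let $z\in K$, let $y$ solve (\ref{Se}) with the potential $V_0$, and suppose that $h=\sigma^2y'(\ell_0)/y(\ell_0)$ is $O(L)$. Then, uniformly in $z$ and $h$ as $\eps\to0$,
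\begin{equation}\label{layer}
\frac{y'(0)}{y(0)}=\frac{h}{1+\eps\theta h}+\eps z\int_0^\infty u_W^2+o(\eps).
\end{equation}
\end{Proposition}
\begin{proof}
Fix a smooth positive function $\phi$ on $(-\infty,1]$ with $\phi(t)=1$ for $t\le1/2$ and $\phi(t)=t$ near $t=1$. On $[0,X]$, where $X=x_*+L$, put
\[
u(x)=u_W(x)\,\phi\Big(\frac{x-x_*}L\Big).
\]
Then $u''=W_Lu$, where $W_L=W$ on $[0,X-L/2]$ and $W_L=O(L^{-2})$ on $[X-L/2,X]$. Moreover,
\[
u(X)=\sigma,\qquad u'(X)=0,\qquad u=O(1),\qquad \int_0^Xu^2\to\int_0^\infty u_W^2 .
\]
The potential $V_0(x)=\eps^{-2}W_L(x/\eps)$ on $[0,\ell_0]$, with $\ell_0=\eps X$, has the stated size.

Let $v''=W_Lv$ with $v(X)=0$ and $v'(X)=1/\sigma$, so that $uv'-u'v=1$. To the right of some fixed point, $u$ has no zeros and $u^{-2}=O(L^2)$. There $v(x)=-u(x)\int_x^Xu^{-2}$, so $v$ and $v'$ are $O(L^3)$. By the Gronwall inequality this bound extends to $[0,X]$. Put $\theta=v(0)$.

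Let $Y(x)=\sigma y(\eps x)/y(\ell_0)$. Then $Y''=(W_L-\eps^2z)Y$, and $Y$ has the same Cauchy data at $X$ as $u+\eps hv$. Thus
\[
Y(x)=u(x)+\eps hv(x)+\eps^2z\int_x^X\big(u(t)v(x)-u(x)v(t)\big)Y(t)\,dt .
\]
The kernel is $O(L^3)$ and $X=O(L)$, so $Y=u+\eps hv+O(\eps^2L^4)$. Integrating $(uY'-u'Y)'=-\eps^2zuY$ over $[0,X]$ gives $Y'(0)=\eps h+\eps^2z\int_0^XuY$. Consequently,
\[
\frac{y'(0)}{y(0)}=\frac{Y'(0)}{\eps Y(0)}=\frac{h+\eps z\int_0^Xu^2+O(\eps^2L^5)}{1+\eps\theta h+O(\eps^2L^4)} .
\]
Since $h=O(L)$ and $\eps\theta h=O(\eps L^4)$, this implies (\ref{layer}).
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{secpf}

The point of (\ref{layer}) is that an error made behind the layer reaches $x=0$ multiplied by the small factor $\sigma^2$. So we can afford to spend only a small part of the budget $M$ on the solitons.

\begin{proof}[Proof of (a)]
Choose $W$ as in Lemma \ref{Lext}, with
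\begin{equation}\label{Wchoice}
0\le\int_0^\infty u_W^2-c_p\le\frac{\delta}{2\max_K|z|}.
\end{equation}
Let $L=\log^2(1/\eps)$, and put
\[
\kappa^{-1}=\lambda\,\eps L^{2\beta-1}
\]
with a constant $\lambda\ge1$. Note that $\eps\le\kappa^{-1}\le\lambda\eps L$. Any potential $V_1$ supplied by Proposition \ref{Psol} for this $\kappa$ lives on an interval of length
\[
\ell_1\le C\kappa^{-1}L=C\lambda\eps L^{2\beta}\le C\lambda\ell_M .
\]
Because $(2\beta-1)/\beta=1/p$, its norm satisfies
\[
\|V_1\|_p\le7\kappa^2\ell_1^{1/p}\le C\kappa^{1/\beta}L^{1/p}=C\lambda^{-1/\beta}M ,
\]
with $C=C(K)$. Fix $\lambda$ so large that this is at most $\frac12(1-\|W\|_p)M$. From now on, implied constants may depend on $p$, $K$ and $\delta$, but not on $F$ or on $z\in K$.

Suppose first that $S=\br{F(i)}\ge L$. Then no layer is needed. Let $V=V_1$ be the potential that Proposition \ref{Psol} assigns to $F$. By (\ref{sph}), every $m\in D_{\ell_1}(V,z)$ satisfies
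\[
\chi(m,F(z))=O\big(\eps L^{-1}+(\eps L)^{5/4}\big)=o(\eps).
\]
Also $\chi(F(z),F(z)+c_p\eps z)=O(\eps L^{-2})$, by (\ref{chord}) and (\ref{Harnack}).

Now suppose that $S<L$. Take $V_0$, $\ell_0$, $\sigma$ and $\theta$ from Proposition \ref{Player}, and put
\[
F_1=\frac{F}{1-\eps\theta F},\qquad\text{so that}\quad F=\frac{F_1}{1+\eps\theta F_1}.
\]
Then $F_1\in\Hb$, and $F_1=O(L)$ on $K\cup\{i\}$. Let $V_1$ be the potential that Proposition \ref{Psol} assigns to $\sigma^{-2}F_1$, a function whose value at $i$ is $O(L^3)$. Let $V$ consist of $V_0$ on $[0,\ell_0]$ followed by $V_1(x-\ell_0)$. Then $\|V\|_p\le M$ for large $M$, and $\ell_0+\ell_1=O(\ell_M)$.

Let $m=y'(0)/y(0)$ be a point of $D_{\ell_0+\ell_1}(V,z)$. Then $y'(\ell_0)/y(\ell_0)$ lies in $D_{\ell_1}(V_1,z)$, so (\ref{eucl}) gives
\[
h=\sigma^2\frac{y'(\ell_0)}{y(\ell_0)}=F_1(z)+\sigma^2\,O\big(\kappa^{-1}+L^6\kappa^{-4/3}\big)=F_1(z)+O(\eps/L).
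\]
The map $h\mapsto h/(1+\eps\theta h)$ has derivative $1+o(1)$ for $h=O(L)$. Hence, by (\ref{layer}),
\[
m=F(z)+\eps z\int_0^\infty u_W^2+o(\eps).
\]

In both cases, in view of (\ref{Wchoice}), the whole Weyl disc lies within chordal distance $\frac34\delta\eps$ of $F(z)+c_p\eps z$ once $M$ is large. This persists when $V$ is extended by zero to $(0,C_0\ell_M)$, with $C_0$ large enough. Finally, cut $V$ off near the endpoints and mollify it. This does not increase $\|V\|_p$, and it changes $V$ arbitrarily little in $L^1$. The Weyl discs therefore move arbitrarily little, uniformly on $K$. This proves (\ref{maineq}) for every operator whose potential equals the new $V$ on $(0,C_0\ell_M)$.
\end{proof}

\begin{proof}[Proof of (b)]
If $|m_V(i)|\ge R$, take $F=m_V$. By (\ref{chord}) and (\ref{Harnack}), the left-hand side of (\ref{maineq}) is at most $C\eps R^{-2}$. Fix $R$ so that this is at most $\delta\eps$, and assume now that $|m_V(i)|<R$.

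Write $m_V$ in the form (\ref{Herglotz}), so that $|A|\le R$ and $\rho(\R_\infty)\le R$. Let $\delta_1\in(0,c_p/2)$ be small, let $\Lambda$ be large, and put $T=\R_\infty\setminus[-\Lambda,\Lambda]$. For $y\ge1$,
\[
|P_t(iy)|^2=\frac{1+t^2y^2}{t^2+y^2}\le\min\{\br t^2,y^2\}.
\]
Take $\eta$ from Lemma \ref{Llow} for $\delta_1$, and put $y=\eta\eps^{-2}$. By (\ref{scale}),
\[
(c_p-\delta_1)\frac\eta\eps\le|m_V(iy)|\le R+R\br\Lambda+\frac{\eta}{\eps^2}\,\rho(T).
\]
Hence $\rho(T)\ge(c_p-2\delta_1)\eps$ for all large $M$, uniformly in $V$.

Let $\rho_1\le\rho$ be the multiple of $\rho|_T$ with total mass $(c_p-2\delta_1)\eps$. Then $F=m_V-\int P_t\,d\rho_1$ belongs to $\Hb$. For $t\in T$ and $z\in K$ we have $P_t(z)-z=(1+z^2)/(t-z)=O(1/\Lambda)$. Therefore
\[
|m_V(z)-F(z)-c_p\eps z|\le C(\delta_1+\Lambda^{-1})\eps,\qquad z\in K,
\]
with $C=C(p,K)$. A suitable choice of $\delta_1$ and $\Lambda$ gives (\ref{maineq}).
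\end{proof}

\section{Proofs of Theorems \ref{Trate} and \ref{Tsupp}}\label{secpf2}

\begin{proof}[Proof of Theorem \ref{Trate}]
Since the rotation in (\ref{malpha}) is an isometry of $\Hb$ onto itself, we may assume that $\alpha=0$. For $h>0$ put
\[
\Delta(F,h)=\inf_{G\in\Hb}d_K(F,G+hz).
\]
For $1\le p\le\infty$, Theorem \ref{Tmain} says that
\begin{equation}\label{reduce}
E_{p,0}(F,M)=\Delta(F,c_p\eps)+o(\eps)\qquad\text{uniformly in }F.
\end{equation}

(a) We have $\Delta(\infty,h)=0$. For $F\ne\infty$, the competitors $F+hG$ show that $\Delta(F,h)\le h\gamma(K)$. On the other hand, $\chi(0,a)=|a|/\br a$ increases with $|a|$, so $\Delta(0,h)=h\gamma(K)/\br{h\gamma(K)}$. Now apply (\ref{reduce}).

(b) Suppose that $F$ is real rational and finite at $\infty$. This means that its measure $\rho$ is carried by finitely many real points $t_1,\dots,t_N$, where $N\ge0$. Pick distinct points $z_0,\dots,z_N\in K$ and define $\xi_j$ by
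\[
\sum_{j=0}^N\frac{\xi_j}{t-z_j}=\frac{\prod_{l=1}^N(t-t_l)}{\prod_{j=0}^N(t-z_j)} .
\]
Then $\sum\xi_j=1$. For $G\in\Hb\setminus\{\infty\}$ with measure $\rho_G$, consider the Pick form
\[
Q(G)=\sum_{j,k}\xi_j\bar\xi_k\,\frac{G(z_j)-\overline{G(z_k)}}{z_j-\bar z_k}=\int_{\R_\infty}\br t^2\Big|\sum_j\frac{\xi_j}{t-z_j}\Big|^2d\rho_G(t),
\]
where the integrand equals $1$ at $t=\infty$. We have $Q(F)=0$ and $Q(G+hz)\ge h$. Since $Q$ is real linear in the values at the points $z_j$, it follows that $\max_j|F(z_j)-G(z_j)-hz_j|\ge ch$. So $\Delta(F,h)\ge ch$ for small $h$, with $c=c(F,K)$. Together with (a), this proves the first claim.

If $F=\infty$ or $\rho\{\infty\}>0$, then $\Delta(F,h)=0$ for small $h$. The remaining case is that $\rho$ has infinite support. We claim that the function $z$ lies in the closure, in $C(K)$, of the real linear space
\[
\Big\{\int f(t)P_t\,d\rho(t):\ f\text{ real, bounded and Borel}\Big\}.
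\]
Indeed, suppose that a real linear functional $g\mapsto\re\int_Kg\,d\nu$ annihilates this space. Then $t\mapsto\re\int_KP_t\,d\nu$ vanishes on the support of $\rho$. This function is real analytic on the circle $\R_\infty$, so it vanishes identically, in particular at $t=\infty$. The claim follows from the Hahn-Banach theorem.

Given $\delta>0$, choose $f$ with $|z-\int fP_t\,d\rho|\le\delta$ on $K$. For small $h$ the function $G=A+\int(1-hf)P_t\,d\rho$ is in $\Hb$, and $|G+hz-F|\le\delta h$ on $K$. Hence $\Delta(F,h)=o(h)$.

(c) By Theorem \ref{Tmain} it suffices to approximate $m_V$ for $V\in C_c^\infty(0,\infty)$. Let $\phi\ge0$ be smooth and $1$-periodic with $\int_0^1\phi=1$, and put $V_n(x)=V(x)\phi(nx)$. Then $V_n\to V$ weakly in $L^1$, and the supports lie in a fixed interval, so $m_{V_n}\to m_V$. Also $\int|V_n|^p\to\int|V|^p\cdot\int_0^1\phi^p$. Since $p<1$, the last factor can be made as small as we wish by concentrating $\phi$.
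\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsupp}]
We may assume that $\alpha=0$ and, after enlarging $\ell$, that $\ell\ge\eps$. For $k\in\C$ let $y(x,k)$ be the solution of $-y''+Vy=k^2y$ that equals $e^{ik(x-\ell)}$ for $x\ge\ell$. The functions
\[
f_\pm(k)=y'(0,k)\pm iy(0,k)
\]
are entire, and $f_-(-\bar k)=\overline{f_+(k)}$. In the open first quadrant we have $m_V(k^2)=y'(0,k)/y(0,k)$, and hence
\begin{equation}\label{fpm}
|f_-|\le|f_+|,\qquad \chi(m_V(k^2),i)=\frac{|f_-|}{(|f_+|^2+|f_-|^2)^{1/2}}\ge\frac{|f_-|}{\sqrt2\,|f_+|}.
\end{equation}

Put $\omega=(\ell^{-2}+M\ell^{-1/p})^{1/2}$. For large $M$ we have $1\le\omega\le2M$, and
\[
\omega\ell=(1+M\ell^{1/\beta})^{1/2}=o(\log^2M).
\]
If $|k|\le1/\ell$, then $\int_0^\ell|V-k^2|\le\omega^2\ell$ by H\"older's inequality. The logarithmic derivative of $\omega|y|+|y'|$ is at most $\omega+|V-k^2|/\omega$ in modulus. So this quantity changes by a factor of at most $e^{2\omega\ell}$ between $\ell$ and $0$. It follows that
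\begin{equation}\label{growth}
e^{-\Gamma}\le\max(|f_+(k)|,|f_-(k)|)\le e^{\Gamma}\quad\text{for }|k|\le1/\ell,
\end{equation}
where $\Gamma=2\omega\ell+O(\log M)=o(\log^2M)$.

Fix a closed disc $\mathcal D=\{|k-k_0|\le r_1\}$ in the open first quadrant on which $k^2\in K$. Fix $r_2>r_1$ so that $|{-\bar k}-k_0|\le r_2$ for all $k\in\mathcal D$. Put $r_3=M^{1/3}$, so that $|k_0|+r_3\le1/\ell$ for large $M$. Let $\mu_j$ be the maximum of $|f_-|$ on $|k-k_0|\le r_j$. By the symmetry of $f_\pm$, (\ref{fpm}) and (\ref{growth}),
\[
\mu_2\ge\max_{\mathcal D}|f_+|\ge e^{-\Gamma},\qquad \mu_3\le e^\Gamma,\qquad \mu_1\le\sqrt2\,d_K(m_V,i)\,\mu_2 .
\]
Hadamard's three circles theorem gives
\[
\frac{\log(\mu_2/\mu_1)}{\log(r_2/r_1)}\le\frac{\log(\mu_3/\mu_2)}{\log(r_3/r_2)}\le\frac{2\Gamma}{\log(r_3/r_2)}=o(\log M).
\]
Thus $\sqrt2\,d_K(m_V,i)\ge\mu_1/\mu_2\ge M^{-o(1)}$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{Pconst}}

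Let $W\in L^p$ and assume that $u=u_W\in L^2$. By Lemma \ref{Lloc}, $u$ and $u'$ tend to $0$ at infinity. The zeros of $u$ are simple. Away from them, $w=-u'/u$ satisfies $w'=w^2-W$. Just before a zero $w\to+\infty$, and just after it $w\to-\infty$. For $p=\infty$ and $p=1$ we use the verification method of optimal control, with an explicit solution or subsolution of the Bellman equation.

\medskip
\textit{The case $p=2$.} Put $I(x)=\int_x^\infty u^2$, $g=u^2/I$ and
\[
\Psi=\frac{u^6}{3I^3}+\frac{u^3u'}{I^2}+\frac{u'^2}{I}.
\]
Differentiation gives $g'=2uu'/I+u^4/I^2$ and $\Psi'=Wg'+g'^2$; compare \cite{Sch}. Hence
\begin{equation}\label{square}
W^2+4\Psi'=(W+2g')^2\ge0 .
\end{equation}
For fixed $n\ge1$ we have $\int_x^{x+n}|W|\to0$ as $x\to\infty$. So
\[
u(x+t)=u(x)+tu'(x)+o(|u(x)|+|u'(x)|)
\]
uniformly for $0\le t\le n$. Thus $I\ge cn(u^2+u'^2)$ for large $x$, with an absolute constant $c>0$. Since $n$ is arbitrary, $(u^2+u'^2)/I\to0$, and so $\Psi\to0$. Integrating (\ref{square}) gives $\|W\|_2^2\,I(0)^3\ge4/3$.

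Now take, with $X=x+1$,
\[
u=\frac{3X}{X^3+2},\qquad W=\frac{6X(X^3-4)}{(X^3+2)^2},
\]
which is one of the rational potentials of Adler and Moser \cite{AM}. Here $u=u_W$, $I=3/(X^3+2)$ and $W+2g'=0$, so equality holds. By (\ref{cphom}), $c_2=(4/3)^{1/3}$.

\medskip
\textit{The case $p=\infty$.} The function $\artanh s+\arctan s-2s$ increases from $0$ to $\infty$ on $(0,1)$, so $s$ is well defined. Put $a=\frac\pi4+\frac12(s-\arctan s)$. Then
\begin{equation}\label{aid}
a=\tfrac12\big(\arctan\tfrac1s+s\big),\qquad a+\tfrac\pi4=\tfrac12\big(\arcoth\tfrac1s-s\big).
\end{equation}
Define
\[
U(w)=\begin{cases}
(1+w^2)\big(a-\frac12\arctan w\big)-\frac w2, & w\le1/s,\\[2pt]
(w^2-1)\big(a+\frac\pi4-\frac12\arcoth w\big)+\frac w2, & w\ge1/s .
\end{cases}
\]
On the two branches, respectively,
\begin{align*}
U'&=2w\big(a-\tfrac12\arctan w\big)-1, & (1+w^2)U'&=2wU-1,\\
U'&=2w\big(a+\tfrac\pi4-\tfrac12\arcoth w\big)+1, & (w^2-1)U'&=2wU-1 .
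\end{align*}
The function $\arctan w+1/w$ decreases for $w>0$, and $\arcoth w-1/w$ decreases for $w>1$. So (\ref{aid}) shows that $U'\le0$ on the first branch and $U'\ge0$ on the second. At $w=1/s$ both branches have $U'=0$ and $U=s/2$. Thus $U$ is a positive $C^1$ function, and
\[
1-2wU+w^2U'=|U'| .
\]
Moreover $U(w)/w^2\to a+\pi/4$ as $w\to\pm\infty$. Hence $u^2U(w)$ is continuous across the zeros of $u$, and it is $O(u^2+u'^2)$. If $|W|\le1$, then
\begin{equation}\label{ver}
\big(u^2U(w)\big)'=u^2\big(-1+|U'|-WU'\big)\ge-u^2 .
\end{equation}
Integration gives $\int_0^\infty u^2\ge U(0)=a$.

Conversely, choose $W=-1$ while $w<1/s$, and $W=1$ while $w\ge1/s$. Then $w$ runs periodically through $\R_\infty$, and (\ref{ver}) is an equality. Since $U>0$, we get $\int_0^\infty u^2\le a$. So $c_\infty=a$.

\medskip
\textit{The case $p=1$.} Put $a=\tau^{-2}-\tau^2=2\tau(\tau+2)$ and $a_-=2/\tau-2\tau^3/3$. Since $\tau<0.6$, we have $a_->8/3$. Define
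\[
U(\xi)=\begin{cases}
\frac1{3\xi}+a_-\sqrt{|\xi|}, & \xi\le-\tau^{-2},\\[2pt]
a-\xi, & -\tau^{-2}\le\xi\le\tau^2,\\[2pt]
\frac1{3\xi}+\frac83\sqrt\xi, & \xi\ge\tau^2 .
\end{cases}
\]
The equation for $\tau$ shows that $U\in C^1$. On the left branch, $U'$ decreases from $0$ to $-1$. On the right branch, it rises from $-1$ to $U'(1)=1$ and then decreases to $0$. So $|U'|\le1$. The expression $1-\xi U+2\xi^2U'$ vanishes on the outer branches and equals $(\tau^2-\xi)(\xi+\tau^{-2})\ge0$ on the middle one.

Let $\xi=w/|u|$. Between the zeros of $u$ we have $\xi'=2\xi^2|u|-W/|u|$, and therefore
\[
\big(|u|U(\xi)\big)'=u^2(-\xi U+2\xi^2U')-WU'\ge-u^2-|W| .
\]
At a zero of $u$, the function $|u|U(\xi)$ jumps upward from $\frac83|u'|^{1/2}$ to $a_-|u'|^{1/2}$. It is $O(|u|+|u'|^{1/2})$, so it tends to $0$ at infinity. Consequently $\int_0^\infty u^2+\|W\|_1\ge U(0)=a$. Applying this to all the potentials $\lambda^2W(\lambda x)$ and minimizing over $\lambda$ gives
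\[
\|W\|_1\int_0^\infty u^2\ge\frac{a^2}4=\tau^2(\tau+2)^2 .
\]

To see that this is sharp, let $\eta>0$ be small, and take $u=1-\tau^2x^2/(2\eta)$ on $[0,\eta]$. Continue $u$ linearly, with slope $-\tau^2$, up to the point $x_1$ where $u=\tau$. For $x\ge x_1$ put $u=\tau/(1+\tau(x-x_1))$. With $W=u''/u$, we find as $\eta\to0$ that
\[
\|W\|_1\to\tau^2+2\tau,\qquad \int_0^\infty u^2\to\frac{1-\tau^3}{3\tau^2}+\tau=\tau^2+2\tau .
\]
By (\ref{cphom}), $c_1=\tau^2(\tau+2)^2$. \qed

\begin{thebibliography}{99}

\bibitem{AM} M. Adler, J. Moser, On a class of polynomials connected with the Korteweg-de Vries equation, Comm. Math. Phys. 61 (1978) 1--30.

\bibitem{deB} L. de Branges, Hilbert Spaces of Entire Functions, Prentice-Hall, 1968.

\bibitem{CodLev} E. A. Coddington, N. Levinson, Theory of Ordinary Differential Equations, McGraw-Hill, 1955.

\bibitem{Eve} W. N. Everitt, On a property of the $m$-coefficient of a second-order linear differential equation, J. London Math. Soc. (2) 4 (1972) 443--457.

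\bibitem{Hur} I. Hur, Density of Schr\"odinger Weyl-Titchmarsh $m$ functions on Herglotz functions, J. Differential Equations 260 (2016); arXiv:1501.01268.

\bibitem{Hur2} I. Hur, The $m$-functions of discrete Schr\"odinger operators are sparse compared to those for Jacobi operators, arXiv:1703.03494.

\bibitem{HMR} I. Hur, M. McBride, C. Remling, The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators, Trans. Amer. Math. Soc. 368 (2016); arXiv:1401.7704.

\bibitem{Lun} D. S. Lundina, Compactness of the set of reflectionless potentials, Teor. Funktsi\u{\i} Funktsional. Anal. i Prilozhen. 44 (1985).

\bibitem{Mar} V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in: What Is Integrability?, Springer, 1991, 273--318.

\bibitem{Sch} L. Schimmer, Improved sharp spectral inequalities for Schr\"odinger operators on the semi-axis, arXiv:1912.13264.

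\bibitem{Win} H. Winkler, The inverse spectral problem for canonical systems, Integral Equations Operator Theory 22 (1995) 360--374.

\end{thebibliography}

\end{document}
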